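\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,algorithm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dep}{depth}
\title{Balanced Clustering with Logarithmic Dependence on the Violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In capacitated $k$-median and $k$-means, we open $k$ centers and assign points to them without exceeding the capacity of any center. Much of the work on these problems allows either the capacities or the number of centers to be exceeded by a factor $1+\epsilon$. For $k$-median with non-uniform hard capacities in general metrics, the best known approximation ratio under either relaxation is $O(\epsilon^{-5})$.

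We improve both ratios to $O(\log(1/\epsilon))$, in expected polynomial time that does not depend on $\epsilon$. In particular, a violation of $1+1/\log k$ suffices for an $O(\log\log k)$-approximation. For sums of $r$-th powers of distances our ratio is $O(\epsilon^{1-r}\log(1/\epsilon))$. To our knowledge, this is the first polynomial time constant factor approximation for $k$-means with non-uniform hard capacities under either relaxation. The main tool is a rounding procedure on a forest of tree metrics which uses at most three additional centers per tree, however large the tree is. As an application, we obtain a one-pass dynamic streaming algorithm for balanced $k$-means with polynomial time post-processing.
\end{abstract}

\section{Introduction}
Many applications of clustering limit the size of each cluster. In capacitated $k$-clustering in $\ell_r$, we are given points and candidate centers in a metric space, and each candidate has its own capacity. We open at most $k$ candidates and assign the points to them within the capacities. The goal is to minimize the sum of the $r$-th powers of the assignment distances. The cases $r=1$ and $r=2$ are capacitated $k$-median and capacitated $k$-means. Capacities are \emph{hard} if a candidate can be opened only once and \emph{soft} otherwise. Soft capacities reduce to hard ones by copying the candidates.

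Esfandiari, Mirrokni and Zhong~\cite{emz} showed that a Euclidean instance with uniform capacities can be compressed in one pass over a dynamic stream, if the capacities may grow by a factor $1+\epsilon$. The compression is almost lossless, so the quality of the resulting clustering is decided by the offline algorithm that is run afterwards. For $k$-median they use the algorithm of Demirci and Li~\cite{dl}, whose ratio is polynomial in $1/\epsilon$. For $k$-means they use an algorithm whose running time is exponential in $k$~\cite{xu}. Capacitated coresets have since become much smaller~\cite{bcj,pssw}, and the offline problem is now the bottleneck.

The natural linear program has an unbounded integrality gap under any violation factor below $2$. Li~\cite{li15} passed this barrier for uniform capacities by opening $(1+\epsilon)k$ centers, and then obtained ratio $O(\epsilon^{-2}\log(1/\epsilon))$ for non-uniform soft capacities~\cite{li16}. Dai and Li~\cite{daili} recently handled non-uniform hard capacities with ratio $O(\epsilon^{-5})$. With $k$ centers and capacity violation $1+\epsilon$, the known ratios are $O(\epsilon^{-2})$ for uniform capacities~\cite{bru} and $O(\epsilon^{-5})$ in general~\cite{dl}. All of these results are for $k$-median. Cheng, Mo and Ding~\cite{cmd} obtained ratio $O(\log^r(1/\epsilon))$ in general metrics for one case, that of uniform capacities and $(1+\epsilon)k$ centers.

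In this paper we obtain a logarithmic ratio for $k$-median with \emph{arbitrary hard capacities}, under \emph{either} relaxation. The same algorithm handles every $r$, with a larger dependence on $\epsilon$. We do not obtain a constant ratio without violation, which is the central question in this area.

\paragraph{Other Related Works.}
Without violation, the best published ratio for capacitated $k$-median is $O(\log k)$~\cite{abm}. It follows from the tree embedding of~\cite{frt} and dynamic programming. Constant ratios are possible in time exponential in $k$~\cite{abm,cl,xu}. In doubling metrics, there is a quasi-polynomial time approximation scheme for uniform capacities~\cite{ca}, and there are ratios independent of $\epsilon$ with $(1+\epsilon)k$ centers~\cite{cmd}.

\subsection{Our Results}
Let $u_i$ be the capacity of candidate $i$. Let $\OPT$ be the optimal cost with at most $k$ centers and no violation. Throughout the paper $r$ is a fixed positive integer, and the constants in $O(\cdot)$ depend only on $r$.

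\begin{theorem}[Restatement of Theorem~\ref{thm:main}]
Given a feasible instance with non-uniform hard capacities in any metric and $\epsilon\in(0,1]$, we can compute each of the following at cost $O(\epsilon^{1-r}\log(2/\epsilon))\cdot\OPT$:
\begin{enumerate}
\item[(i)] a solution with at most $(1+\epsilon)k$ centers which respects all capacities;
\item[(ii)] a solution with at most $k$ centers which assigns at most $\lceil(1+\epsilon)u_i\rceil$ points to center $i$.
\end{enumerate}
The expected running time is polynomial in the input size, uniformly in $\epsilon$.
\end{theorem}

\begin{center}
\begin{tabular}{llll}
\hline
Objective & Relaxation & Previous & This paper\\
\hline
$k$-median & $(1+\epsilon)k$ centers & $O(\epsilon^{-5})$ \cite{daili} & $O(\log(1/\epsilon))$\\
$k$-median & $1+\epsilon$ on capacities & $O(\epsilon^{-5})$ \cite{dl} & $O(\log(1/\epsilon))$\\
$k$-means & either & none known to us & $O(\epsilon^{-1}\log(1/\epsilon))$\\
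\hline
\end{tabular}
\end{center}

The table is for non-uniform hard capacities in general metrics. Part (ii) improves the previous bound even for uniform capacities. For $r=1$ and $\epsilon=1/(2k)$, part (i) has no violation and recovers the ratio $O(\log k)$. Hence a ratio $o(\log(1/\epsilon))$ in part (i), with the same running time, would break the $O(\log k)$ barrier.

For a set $Z$ of $k$ centers, let $\cost_t(Q,Z)$ be the cost of the best assignment of $Q$ to $Z$ with at most $t$ points per center.

\begin{theorem}[Restatement of Theorem~\ref{thm:stream}]
Fix $\epsilon\in(0,1]$, and let $Q\subseteq[\Delta]^d$ be given by a stream of insertions and deletions. There is a one-pass algorithm which stores a summary of $\poly(kd\log\Delta)$ bits and, given an integer $t\ge|Q|/k$, finds with probability at least $0.8$ a set $Z\subseteq[\Delta]^d$ of $k$ centers with
\[
\cost_{\lceil(1+\epsilon)t\rceil}(Q,Z)\le O(\epsilon^{1-r}\log(2/\epsilon))\cdot\min_{Z^*}\cost_t(Q,Z^*).
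\]
The centers are computed from a coreset in $\poly(kd\log\Delta)$ time.
\end{theorem}

\subsection{Our Techniques}
We follow the round-or-cut method~\cite{cflp,ass,li15}. Given a fractional solution, we either round it or find a valid inequality that it violates. As in~\cite{li16,dl,daili}, the inequalities describe local pieces of the instance, which we call blocks. The closest work is that of Dai and Li~\cite{daili}, who also derive the inequalities by solving the local instances on trees.

These works obtain their pieces from a minimum spanning tree, which loses a factor polynomial in $T\approx1/\epsilon$. We instead run the decomposition of~\cite{frt} on a set of representative points, and stop it at the scale where a ball contains $T$ representatives. For $r=1$ this loses only $O(\log T)$, as in the local embeddings of Abraham, Bartal and Neiman~\cite{abn}. We then join the blocks into $O(k/T)$ trees.

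The difficulty is in the rounding. A tree may consist of a single block, so we cannot treat even one block wastefully. The fractional solution on a block is a distribution over integral solutions, and these can differ widely in how many points they serve and how many centers they open. We must remove both kinds of fluctuation while losing only a constant factor in the cost.

For the first kind, take two solutions of a block, one serving more points than average and one serving fewer. We let them exchange the states of individual candidates until both serve exactly the average. The exchange preserves the opening probability of every candidate, and it leaves at most one extra center. We choose the candidates according to the flow between the two solutions, so that this flow pays for the exchange. If capacities may be violated, we remove the extra centers by closing lightly loaded centers, as in~\cite{dl}. This fails in outcomes with few open centers. We double the probability of those outcomes, which saves enough centers to pay for the failures.

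For the second kind, we prove an interpolation lemma for hard capacities. It plays the role of bi-point rounding in uncapacitated $k$-median~\cite{jv}. If one solution has $\Gamma$ more centers than another, the flow between them contains $\Omega(\Gamma)$ disjoint parts, each of which saves a center. We apply the cheapest parts. Related decompositions of a flow forest appear in~\cite{ptw,cmd}.

\section{Preliminaries}
Let $Q$ be the set of points and $F$ the set of candidates. We regard them as disjoint, though their elements may be at distance zero. Distances are rational. Point $j$ has weight $\mu_j$, and $n$ is the total weight. Until Section~\ref{sec:stream}, all weights are $1$ and the capacities are integers. For a vector $a$ we write $a(X)=\sum_{i\in X}a_i$, and $\|a\|_0$ for the size of its support.

A \emph{load vector} is a nonnegative vector indexed by candidates. For nonnegative vectors $a,b$ on $Q\cup F$ with the same total, let $W(a,b)$ be the minimum cost of transporting $a$ to $b$, where moving a unit from $p$ to $q$ costs $\dist^r(p,q)$.

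\begin{fact}\label{fac:W}
We have $W(a,c)\le2^{r-1}(W(a,b)+W(b,c))$. Moreover, suppose the weights are $1$ and $b$ is a load vector of total $n$. Then we can find in polynomial time an assignment of cost at most $W(\mu,b)$ which sends at most $\lceil b_i\rceil$ points to each $i$.
\end{fact}
\begin{proof}
For the first statement, compose the two plans and use $(s+t)^r\le2^{r-1}(s^r+t^r)$. The second follows from the integrality of minimum-cost flow.
\end{proof}

Given a guess $B$ for $\OPT$, let $\mathrm{LP}(B)$ be the following system:
\[
\sum_i x_{ij}=1,\quad 0\le x_{ij}\le y_i\le1,\quad \sum_j\mu_jx_{ij}\le u_iy_i,\quad y(F)\le k,\quad \sum_{i,j}\mu_jx_{ij}\dist^r(i,j)\le B.
\]
Here $i$ ranges over $F$ and $j$ over $Q$. The load vector of $x$ is $a^x_i=\sum_j\mu_jx_{ij}$.

\begin{definition}[Decomposition]
A \emph{decomposition} is a forest of rooted trees with nonnegative edge lengths $\ell_e$, whose leaves are the elements of $Q\cup F$. A \emph{block} consists of a child of a root, all its descendants, and its edge to the root. An edge \emph{separates} two leaves if exactly one of them is below it. We write $D(p,q)$ for the total length of the edges separating $p$ and $q$, and $\dep(p)$ for the distance from $p$ to its root.
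\end{definition}

Let $A$ be a block or a tree, and let $F_A$ be its set of candidates. For a real vector $z$ on its leaves and a load vector $a$ on $F_A$, define
\[
\|z\|_A=\sum_{e\in A}\ell_e\,\bigl|z(\text{leaves below }e)\bigr|,\qquad \cost_A(a)=\|a-\mu\|_A,
\]
where missing coordinates are zero. The quantity $\|z\|_A$ is the minimum cost of moving the positive part of $z$ to its negative part along the tree, with the root absorbing any imbalance. The triangle inequality gives
\begin{equation}\label{eq:tri}
\|a-b\|_A\le\cost_A(a)+\cost_A(b),\qquad
\cost_A(b)\le\cost_A(a)+\sum_i|a_i-b_i|\dep(i).
\end{equation}
We call a distribution \emph{explicit} if its outcomes and their probabilities can be listed in polynomial time.

\section{The Rounding Procedure}\label{sec:round}
In Section~\ref{sec:part} we build a decomposition from a solution $(x,y)$ of $\mathrm{LP}(B)$. In Section~\ref{sec:cuts} we test $(x,y)$ on every block. In Section~\ref{sec:anal}, which is the main part, we round a solution that passes all the tests. In Section~\ref{sec:assign} we obtain the assignment. We set
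\[
T=\min\{\lceil24/\epsilon\rceil,\ 2k+1\},\qquad \alpha=T^{r-1}\log T .
\]

\subsection{Points Partitioning}\label{sec:part}
The proof of the next lemma is in Appendix~\ref{sec:app}.

\begin{lemma}[Decomposition]\label{lem:dec}
Given a solution $(x,y)$ of $\mathrm{LP}(B)$, we can find in expected polynomial time a decomposition with the following properties.
\begin{enumerate}
\item[(a)] $\dist^r(p,q)=O(D(p,q))$ for any two leaves $p,q$ of the same tree.
\item[(b)] $\sum_{i,j}\mu_jx_{ij}D(i,j)=O(\alpha B)$.
\item[(c)] The leaves of each block have fewer than $T$ distinct parents.
\item[(d)] Either the forest has only one block, or every tree has a number $H>0$ and a set of \emph{core} blocks such that:
\begin{itemize}
\item the candidates in the core blocks have total $y$-value at least $T/2$;
\item the parent of every leaf in a core block has depth at most $H/2$;
\item every leaf of the tree has depth at least $H/64$.
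\end{itemize}
\end{enumerate}
\end{lemma}

If there is more than one block, property (d) shows that there are at most $2k/T$ trees. In that case $T\le2k$, and so $T\ge24/\epsilon$.

\subsection{Configurations and Valid Inequalities}\label{sec:cuts}
\begin{definition}[Configuration]
A \emph{configuration} of a block $A$ is a pair $(S,a)$, where $S\subseteq F_A$, $|S|\le k$, and $a$ is a load vector supported on $S$ with $a\le u$ and $a(F_A)\le n$. When the weights are $1$, we also require $a$ to be integral. Its \emph{signature} is $(|S|,\,a(F_A),\,\cost_A(a))$. Let $\mathcal K_A\subseteq\mathbb R^3$ be the convex hull of the signatures plus the ray $\mathbb R_{\ge0}\cdot(0,0,1)$.
\end{definition}

Define the linear function
\[
\Lambda_A(x)=\sum_{e\in A}\ell_e\sum_{(i,j)\text{ separated by }e}\mu_jx_{ij}.
\]
For a tree $\tau$, let $\Lambda_\tau$ be the sum of $\Lambda_A$ over its blocks. The imbalance below an edge is at most the amount assigned across it. Together with Lemma~\ref{lem:dec}(b), this gives
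\begin{equation}\label{eq:lambda}
\cost_A(a^x)\le\Lambda_A(x),\qquad \sum_\tau\Lambda_\tau(x)=O(\alpha B).
\end{equation}
We say that $(x,y)$ \emph{passes} the block $A$ if $(y(F_A),\,a^x(F_A),\,\Lambda_A(x))\in\mathcal K_A$.

\begin{lemma}[Testing a block]\label{lem:test}
Every feasible solution of the instance passes every block. In polynomial time we can list configurations whose signatures generate $\mathcal K_A$ and test whether $(x,y)$ passes $A$. If it does not, we can find a linear inequality which holds for all feasible solutions and is violated by $(x,y)$.
\end{lemma}
\begin{proof}
A feasible solution restricts to a configuration of $A$, and the first inequality in~\eqref{eq:lambda} holds for every assignment. This proves the first statement.

It suffices to list a cheapest configuration for each pair of integers $(|S|,a(F_A))$. The term of an edge in $\cost_A$ depends only on the total load below it. Thus a dynamic program finds these configurations: it stores, for each node, the cheapest solution with each number of centers and each total load, and merges children one at a time. Given the list, separation from $\mathcal K_A$ is a linear program. A separating inequality is linear in $(x,y)$.
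\end{proof}

\subsection{Construction and Analysis}\label{sec:anal}
The procedure is shown in Algorithm~\ref{alg:round}.

\begin{algorithm}[ht]
\small
\caption{Round or Cut}\label{alg:round}
\begin{enumerate}
\item If $(x,y)$ violates a constraint of $\mathrm{LP}(B)$, return that constraint.
\item Compute a decomposition (Lemma~\ref{lem:dec}). If $(x,y)$ fails some block, return a violated inequality (Lemma~\ref{lem:test}).
\item For each tree $\tau$, compute a distribution over load vectors of total $a^x(F_\tau)$ (Lemmas~\ref{lem:exchange} and~\ref{lem:tree}).
\item Choose one load vector for each tree within the budget of centers (Lemmas~\ref{lem:interp} and~\ref{lem:round}), and return their union.
\end{enumerate}
\end{algorithm}

We first make the total load of a block deterministic. The set $I$ below holds the extra center that this may create.

\begin{lemma}[Exchange]\label{lem:exchange}
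Consider an explicit distribution over configurations of a block $A$, with expected signature $(\bar N,\bar L,\bar c)$. There is an explicit distribution over triples $(S,I,b)$, where $S,I\subseteq F_A$ are disjoint, $|I|\le1$, and $b\le u$ is a load vector supported on $S\cup I$, such that
\[
b(F_A)=\bar L\ \text{ always},\qquad \E|S|=\bar N,\qquad \E\Bigl[\cost_A(b)+\sum_{i\in I}b_i\dep(i)\Bigr]\le5\bar c .
\]
\end{lemma}
\begin{proof}
Configurations of load exactly $\bar L$ are kept, with $I=\emptyset$. The rest of the distribution is a mixture of two-point distributions of mean load $\bar L$. To find it, repeatedly pair a configuration of load above $\bar L$ with one of load below $\bar L$, in the proportion that gives mean $\bar L$, until one of the two is used up. By linearity it suffices to treat one pair.

So suppose we have $(S^+,a^+)$ with probability $p$ and $(S^-,a^-)$ with probability $1-p$. Let their costs be $c^+$ and $c^-$. Put $z=a^+-a^-$ and $G=z(F_A)>0$, and let $P=\{i:z_i>0\}$. In an optimal transport of $z$, exactly $G$ units go to the root. Let $g_i$ be the part of this amount that starts at $i\in P$. By~\eqref{eq:tri},
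\begin{equation}\label{eq:g}
0\le g_i\le z_i,\qquad \sum_{i\in P}g_i=G,\qquad \sum_{i\in P}g_i\dep(i)\le\|z\|_A\le c^++c^- .
\end{equation}

We choose $t\in[0,1]^{F_A}$ as follows. Let $\theta=1$ with probability $p$ and $\theta=0$ otherwise. For $i\notin P$ set $t_i=\theta$. For $i\in P$ put
\[
\hat t_i=\theta+(p-\theta)\,g_i/z_i .
\]
The vector $\hat t$ lies in the polytope $\{t\in[0,1]^P:\sum_{P}t_iz_i=\sum_P\hat t_iz_i\}$. Every vertex of this polytope has at most one fractional coordinate. Write $\hat t$ as a convex combination of at most $|P|$ vertices, and draw $(t_i)_{i\in P}$ from this combination. Since $\E\theta=p$, we have $\E t_i=p$ for all $i\in F_A$.

Set $b_i=a^-_i+t_iz_i$. This lies between $a_i^-$ and $a_i^+$, so $0\le b\le u$. Moreover,
\[
b(F_A)=a^-(F_A)+\theta G+(p-\theta)G=\bar L .
\]
If $t_i=1$, put $i$ in $S$ exactly when $i\in S^+$. If $t_i=0$, put $i$ in $S$ exactly when $i\in S^-$. If $t_i$ is fractional, then $i\in P\subseteq S^+$. In this case put $i$ in $S$ if $i\in S^-$. Otherwise put it in $S$ with probability $t_i$ and in $I$ with probability $1-t_i$. Then $b$ is supported on $S\cup I$, and
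\[
\Pr[i\in S]=p\cdot\mathbf 1[i\in S^+]+(1-p)\cdot\mathbf 1[i\in S^-].
\]
Hence $\E|S|=\bar N$.

It remains to bound the cost. Let $M=\sum_{i\in P}|t_i-\theta|\,z_i\dep(i)$. Given $\theta$, the difference $t_i-\theta$ has a fixed sign. Therefore
\[
\E M=\E|p-\theta|\cdot\sum_{i\in P}g_i\dep(i)\le2p(1-p)(c^++c^-)\le2\bar c,
\]
where the second step follows from~\eqref{eq:g}. Comparing $b$ with $a^-+\theta z$ in~\eqref{eq:tri} gives $\E\cost_A(b)\le\bar c+\E M$. A candidate $i$ can enter $I$ only if $a_i^-=0$. Given $\theta$ and $t$, its expected contribution is then
\[
(1-t_i)\,t_iz_i\dep(i)\le|t_i-\theta|\,z_i\dep(i).
\]
The total is at most $\bar c+2\E M\le5\bar c$.
\end{proof}

Next we round a whole tree. The two parts of the lemma correspond to the two relaxations.

\begin{lemma}[Rounding a tree]\label{lem:tree}
Suppose there is more than one block and $(x,y)$ passes all blocks. For each tree $\tau$, there is an explicit distribution over load vectors $b$ on $F_\tau$ with $b(F_\tau)=a^x(F_\tau)$ and $\E\cost_\tau(b)=O(\Lambda_\tau(x))$, which satisfies whichever of the following we choose:
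\begin{enumerate}
\item[(i)] $b\le u$ and $\E\|b\|_0\le y(F_\tau)+3$;
\item[(ii)] $b\le(1+\epsilon)u$ and $\E\|b\|_0\le y(F_\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ be the set of candidates in the core blocks of $\tau$, and let $Y=y(F_\tau)$. Consider the linear program which chooses a distribution over the listed configurations of each block of $\tau$. It minimizes the expected total cost subject to three equations:
\begin{itemize}
\item the expected total load is $a^x(F_\tau)$;
\item the expected number of centers is $Y$;
\item the expected number of centers in $C$ is $y(C)$.
\end{itemize}
Since $(x,y)$ passes all blocks, the optimum is at most $\Lambda_\tau(x)$. The program has one equation for each block and three more. So at an optimal vertex, all but three blocks have a single configuration.

Apply Lemma~\ref{lem:exchange} independently to the remaining blocks, and take the union over all blocks. We get an explicit distribution over triples $(S,I,b)$ with $|I|\le3$, $b(F_\tau)=a^x(F_\tau)$, $\E|S|=Y$ and $\E|S\cap C|=y(C)$. With $\sigma=\sum_{i\in I}b_i\dep(i)$, we also have
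\begin{equation}\label{eq:five}
\E[\cost_\tau(b)+\sigma]\le5\Lambda_\tau(x).
\end{equation}
This proves (i).

For (ii), call an outcome \emph{good} if $|S\cap C|\ge y(C)/2$, and \emph{bad} otherwise. Note that $y(C)/2\ge T/4\ge6/\epsilon$. We leave the bad outcomes unchanged, so they have at most $|S|+3$ centers.

In a good outcome, let $J$ consist of the $|I|$ members of $(S\cap C)\cup I$ with the smallest loads, and let $R=(S\cap C)\setminus J$. Then $|R|\ge6/\epsilon-3\ge3/\epsilon$, and the choice of $J$ gives
\[
b(J)\le b(I),\qquad b(J)\le3\,b(R)/|R|\le\epsilon\,b(R).
\]
Close $J$, and divide its load among $R$ in proportion to the present loads. The resulting vector $b'$ has the same total as $b$, and it satisfies $b'\le(1+\epsilon)u$ and $\|b'\|_0\le|S|$.

We bound $\sum_i|b_i'-b_i|\dep(i)$. The members of $I$ contribute at most $\sigma$. Every other changed coordinate lies in $C$ and has $|b'_i-b_i|\le b_i$. Split its depth into the length of its leaf edge and the depth of its parent. The leaf edge $e$ of $i$ contributes exactly $\ell_eb_i$ to $\cost_\tau(b)$, so the leaf edges account for at most $\cost_\tau(b)$. By Lemma~\ref{lem:dec}(d), the parents account for at most
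\[
2b(J)\cdot H/2\le b(I)\,H\le64\sigma .
\]
Thus $\cost_\tau(b')\le2\cost_\tau(b)+65\sigma$ by~\eqref{eq:tri}.

Finally, double the probability of every bad outcome and normalize. This at most doubles the expected cost, which is therefore $O(\Lambda_\tau(x))$ by~\eqref{eq:five}. Let $N=|S|+3\cdot\mathbf 1_{\rm bad}$, an upper bound on the number of centers. We must show that $N$ has mean at most $Y$ under the new distribution. With expectations taken under the old distribution,
\begin{align*}
\E[(N-Y)(1+\mathbf 1_{\rm bad})]
&=\E[|S|-Y]+\E[(|S|-Y+6)\mathbf 1_{\rm bad}]\\
&=\E[(|S\cap C|-y(C)+6)\mathbf 1_{\rm bad}]\\
&\le(6-y(C)/2)\Pr[\text{bad}]\le0 .
\end{align*}
The second step uses $\E|S|=Y$, and that $|S\setminus C|$ has mean $Y-y(C)$ and is independent of $S\cap C$. The independence holds because $C$ is a union of blocks.
\end{proof}

So far the number of centers is bounded only in expectation. The next lemma turns this into a fixed bound.

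\begin{lemma}[Interpolation]\label{lem:interp}
Let $a,b$ be load vectors on a tree $\tau$ with the same total. Let $p\in[0,1]$, and let $m\ge(1-p)\|a\|_0+p\|b\|_0$ be an integer. In polynomial time we can find a load vector $f$ with the same total, with each $f_i$ between $a_i$ and $b_i$, such that $\|f\|_0\le m$ and
\[
\cost_\tau(f)\le6\bigl((1-p)\cost_\tau(a)+p\cost_\tau(b)\bigr).
\]
\end{lemma}
\begin{proof}
By symmetry assume $\Gamma=\|a\|_0-\|b\|_0\ge0$. Then $\|b\|_0\le m$, and $q=\|a\|_0-m$ is at most $p\Gamma$. If $p\ge1/6$, return $b$. If $p<1/6$ and $q\le0$, return $a$. In the remaining case, $1\le q\le p\Gamma<\Gamma/6$.

Take an optimal plan which moves the positive part of $a-b$ directly to its negative part, in the metric $D$. Its cost is $\|a-b\|_\tau$. After cancelling cycles, its support is a forest on $\{i:a_i\ne b_i\}$. Add a new root, and join it to one vertex of each component by an edge carrying no flow. Call the resulting tree $\mathcal X$. To \emph{apply} a set of edges of $\mathcal X$ means to start from $a$ and move the flow on those edges. Each vertex only sends or only receives, so the result always lies between $a$ and $b$.

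Give a vertex $i$ weight $+1$ if $a_i>0=b_i$, and weight $-1$ if $b_i>0=a_i$. All other vertices, including the root, have weight $0$. The total weight is $\Gamma$. Define the \emph{saving} of an edge set $X$ as the number of $+1$ vertices with all their edges in $X$, minus the number of $-1$ vertices with some edge in $X$. Applying $X$ reduces the support by at least its saving. The saving of a disjoint union is at least the sum of the savings.

\begin{claim}
We can find at least $(\Gamma-1)/3$ disjoint edge sets, each with saving at least $1$.
\end{claim}
\begin{proof}
We cut branches off $\mathcal X$. Whenever a $+1$ vertex loses an edge, we reset its weight to $0$. Let $w(v)$ be the current total weight of the subtree of $v$.

While the total weight is at least $2$, choose a lowest vertex $v$ whose children $c$ satisfy $\sum_c\max\{w(c),0\}\ge2$. Such a vertex exists because the root qualifies. Since $v$ is lowest, each child has $w(c)\le1+1=2$. Hence $v$ has a child with $w(c)=2$, or two children with $w(c)=1$. Cut off these one or two subtrees together with their edges to $v$, and let $X$ be the set of removed edges.

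A removed vertex of current weight $+1$ has lost no edge before, so all its edges are in $X$. The only vertex which touches $X$ and is not removed is $v$. So the saving of $X$ is at least $2-1=1$. The step lowers the total weight by at most $3$, and the claim follows.
\end{proof}

Since $\Gamma>6$, we have at least $\Gamma/4\ge q$ such sets. Apply the $q$ sets whose flow is cheapest, and call the result $f$. Then $\|f\|_0\le\|a\|_0-q=m$. By~\eqref{eq:tri},
\[
\cost_\tau(f)\le\cost_\tau(a)+\frac{4q}{\Gamma}\|a-b\|_\tau\le(1+4p)\cost_\tau(a)+4p\cost_\tau(b).
\]
This proves the lemma because $p<1/6$.
\end{proof}

\begin{lemma}[Correctness of the rounding]\label{lem:round}
Suppose $(x,y)$ satisfies $\mathrm{LP}(B)$ and passes all blocks. In polynomial time we can find a load vector $f$ of total $n$ with $W(\mu,f)=O(\alpha B)$, which satisfies whichever of the following we choose:
\begin{enumerate}
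\item[(i)] $f\le u$ and $\|f\|_0\le(1+\epsilon)k$;
\item[(ii)] $f\le(1+\epsilon)u$ and $\|f\|_0\le k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first choose a distribution for each tree and an integer budget $k'$. Suppose there is only one block $A$. Since $(x,y)$ passes $A$, there is an explicit distribution over configurations with mean load $n$, at most $k$ centers, and mean cost at most $\Lambda_A(x)$. No configuration has load above $n$, so all of these have load exactly $n$. We use this distribution and set $k'=k$.

Otherwise there are $h\le2k/T$ trees, and we use the distributions of Lemma~\ref{lem:tree}. For (i) we set $k'=k+3h\le(1+\epsilon)k$. For (ii) we set $k'=k$.

In all cases the expected total support is at most $k'$, and by~\eqref{eq:lambda} the expected total cost is $O(\alpha B)$. Now treat the probabilities of the outcomes as variables. Minimize the expected total cost subject to the expected total support being at most $k'$. At an optimal vertex every tree has one outcome, except possibly one tree which has two. Apply Lemma~\ref{lem:interp} to that tree, with $m$ equal to $k'$ minus the supports of the other trees.

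The resulting vector $f$ satisfies the required capacity bound and $\|f\|_0\le k'$. It has $\sum_\tau\cost_\tau(f)=O(\alpha B)$, and $f(F_\tau)=a^x(F_\tau)$ for every tree. So we can transport $a^x$ to $f$ inside the trees. By Lemma~\ref{lem:dec}(a), \eqref{eq:tri} and~\eqref{eq:lambda},
\[
W(a^x,f)\le O(1)\sum_\tau\|a^x-f\|_\tau\le O(1)\sum_\tau\bigl(\Lambda_\tau(x)+\cost_\tau(f)\bigr)=O(\alpha B).
\]
Since $W(\mu,a^x)\le B$, Fact~\ref{fac:W} completes the proof.
\end{proof}

\subsection{Assignment Construction}\label{sec:assign}
\begin{theorem}[Offline algorithm]\label{thm:main}
Given a feasible instance and $\epsilon\in(0,1]$, we can compute a solution of cost $O(\epsilon^{1-r}\log(2/\epsilon))\cdot\OPT$ of each of the following kinds:
\begin{enumerate}
\item[(i)] with at most $(1+\epsilon)k$ centers and loads at most $u_i$;
\item[(ii)] with at most $k$ centers and loads at most $\lceil(1+\epsilon)u_i\rceil$.
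\end{enumerate}
The expected running time is polynomial in the input size, uniformly in $\epsilon$.
\end{theorem}
\begin{proof}
Suppose $\OPT\le B\le2\OPT$, and fix an optimal solution $(x^*,y^*)$. Run the ellipsoid method with Algorithm~\ref{alg:round} as its oracle, and stop when the oracle returns a load vector. Every inequality returned is violated by the query and satisfied by $(x^*,y^*)$. Until we stop, the answers are therefore those of a separation oracle for the polytope $\{(x^*,y^*)\}$.

Given a separation oracle for a nonempty polytope of polynomial vertex complexity, the ellipsoid method finds a point of it with polynomially many queries~\cite{gls}. At that point no violated inequality can be returned. So we obtain the load vector of Lemma~\ref{lem:round} after polynomially many queries. Fact~\ref{fac:W} turns it into an assignment of cost $O(\alpha)\cdot\OPT$, and $\alpha=O(\epsilon^{1-r}\log(2/\epsilon))$.

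To find $B$, we try $0$ and the polynomially many powers of two in the possible range of $\OPT$. We stop each run at the query bound and keep the cheapest output. Since $T\le2k+1$, the running time does not grow as $\epsilon$ decreases.
\end{proof}

\section{Clustering in the Streaming Model}\label{sec:stream}
We first extend the algorithm to weighted points, whose weight may be split among centers.

\begin{lemma}[Weighted points]\label{lem:weighted}
Suppose the weights are positive rationals and all candidates have the same rational capacity $t$. We can find a splittable solution with at most $k$ centers and loads at most $(1+\epsilon)t$, whose cost is $O(\alpha)$ times the splittable optimum. The expected time is $(k+1)^{O(1/\epsilon)}$ times a polynomial in the input size.
\end{lemma}
\begin{proof}
Section~\ref{sec:round} uses unit weights only in the final integral assignment, which is not needed here, and in the dynamic program of Lemma~\ref{lem:test}. We replace the dynamic program as follows.

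Since capacities are equal, among candidates with the same parent we may always open those with the shortest leaf edges. By Lemma~\ref{lem:dec}(c), this leaves at most $(k+1)^T$ sets $S$ for each block. Fix $S$. The minimum cost of a subtree is a convex piecewise linear function of its load. Merging two children takes an infimal convolution, which adds their numbers of pieces. Adding the term of an edge creates at most one more piece. So the function for the whole block has polynomially many pieces and can be computed bottom-up. We restrict it to loads at most $n$, and list the configurations at the endpoints of its pieces. These generate $\mathcal K_A$.
\end{proof}

We use the following result. Here $\cost_t(Q',Z,w)$ is the cost of the best assignment which sends each weighted point to one center and at most $t$ weight to each center.

\begin{lemma}[{\cite[Theorem 4.5 and Section 3.3]{emz}}]\label{lem:emz}
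Let $\eta\in(0,1/2)$. One pass over a dynamic stream defining $Q\subseteq[\Delta]^d$, with space $\poly(\eta^{-1}kd\log\Delta)$, yields a weighted set $(Q',w)$ of that size with the following properties, with probability at least $0.85$. For all $t\ge|Q|/k$ and all $Z\subseteq[\Delta]^d$ of size $k$,
\[
\cost_{(1+\eta)t}(Q,Z)\le2\cost_t(Q',Z,w),\qquad \cost_{(1+\eta)t}(Q',Z,w)\le2\cost_t(Q,Z).
\]
Moreover, every weight is at most $\max\{1,\eta|Q|/k^2\}$.
\end{lemma}

\begin{theorem}[Streaming algorithm]\label{thm:stream}
Fix $\epsilon\in(0,1]$. There is a one-pass dynamic streaming algorithm with space $\poly(kd\log\Delta)$ which, given an integer $t\ge|Q|/k$, finds with probability at least $0.8$ a set $Z\subseteq[\Delta]^d$ of $k$ centers with
\[
\cost_{\lceil(1+\epsilon)t\rceil}(Q,Z)\le O(\epsilon^{1-r}\log(2/\epsilon))\cdot\min_{Z^*}\cost_t(Q,Z^*).
\]
The centers are computed from a coreset in expected time $\poly(kd\log\Delta)$.
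\end{theorem}
\begin{proof}
Let $\eta=\epsilon/8$. We run Lemma~\ref{lem:emz} together with a counter and a standard sparse recovery sketch, which recovers $Q$ if $|Q|\le k^2/\eta$. In that case we take $Q'=Q$ with unit weights.

Let $F$ contain the $k$ grid points nearest to each point of $Q'$. They can be found by best-first search in the grid. Restricting the centers to $F$ loses a factor at most $3^r$. Indeed, consider a center $z\notin F$, and let $p$ be the nearest point that it serves. One of the $k$ grid points nearest to $p$ is not a center, and we move $z$ there. This moves it by at most $2\dist(p,z)$. Rounding distances up to integers gives a rational metric and loses a further factor at most $2^r$.

If $|Q|\le k^2/\eta$, we apply Theorem~\ref{thm:main}(ii). Otherwise we apply Lemma~\ref{lem:weighted} to $(Q',w)$, with capacity $(1+\eta)t$ and parameter $\eta$. By Lemma~\ref{lem:emz}, this gives a splittable solution of the required cost with loads at most $(1+\eta)^2t$. We add unused centers if there are fewer than $k$.

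Cancelling cycles leaves at most $k-1$ split points, without changing the loads or raising the cost. Send each of them to the nearest of its centers. This adds at most $k\cdot\eta|Q|/k^2\le\eta t$ to any load. So $\cost_{(1+\eta)^3t}(Q',Z,w)$ satisfies the required bound. Lemma~\ref{lem:emz} transfers the bound to $Q$ with capacity $(1+\eta)^4t\le(1+\epsilon)t$.
\end{proof}

\appendix
\section{Missing Details of Section~\ref{sec:part}}\label{sec:app}
We prove Lemma~\ref{lem:dec}.

\paragraph{Sites.}
We use the filtering step of~\cite{cgts}. Let $d_j=(\sum_ix_{ij}\dist^r(i,j))^{1/r}$. Scan the points in increasing order of $d_j$, and make $j$ a \emph{site} if no earlier site is within distance $4d_j$. Let $V$ be the set of sites, and let $s(p)$ be a site nearest to $p\in Q\cup F$.

Distinct sites $v,v'$ are more than $4\max\{d_v,d_{v'}\}$ apart. So every candidate $i$ within distance $2d_v$ of $v$ has $s(i)=v$. Markov's inequality and $x_{iv}\le y_i$ give
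\begin{equation}\label{eq:half}
y(\{i:s(i)=v\})\ge1/2 .
\end{equation}
For $i\in F$ and $j\in Q$, we have $\dist(j,s(j))\le4d_j$ and $\dist(i,s(i))\le\dist(i,j)+4d_j$. It follows that $\dist(s(i),s(j))\le2\dist(i,j)+8d_j$. Therefore
\begin{equation}\label{eq:move}
\sum_{i,j}\mu_jx_{ij}\bigl(\dist^r(i,s(i))+\dist^r(s(i),s(j))+\dist^r(s(j),j)\bigr)=O(B).
\end{equation}

\paragraph{Local radii.}
Let $\delta$ be the shortest path metric of the complete graph on $V$ with edge lengths $\dist^r$. If $|V|\ge T$, let $\rho(v)$ be the smallest radius for which the closed $\delta$-ball around $v$ contains at least $T$ sites, and let $\mathcal N(v)$ be that ball. If $|V|<T$, let $\rho(v)=16(1+\max\delta)$ for all $v$. In both cases $|\rho(v)-\rho(v')|\le\delta(v,v')$, and fewer than $T$ sites $w$ satisfy $\delta(v,w)<\rho(v)$.

Suppose $\delta(v,w)\le\rho(v)$. On a shortest path from $v$ to $w$, every vertex except $w$ is at $\delta$-distance less than $\rho(v)$ from $v$. So the path has fewer than $T$ edges, and by convexity
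\begin{equation}\label{eq:hop}
\dist^r(v,w)\le T^{r-1}\delta(v,w)\qquad\text{whenever }\delta(v,w)\le\rho(v).
\end{equation}

\paragraph{Blocks.}
Choose $\beta$ uniformly in $[1,2)$ and, independently, a uniformly random order of $V$. Put $R_l=\beta2^l$ for integers $l$. Let $l(v)$ be the largest $l$ with $R_l\le\rho(v)/8$. Then
\begin{equation}\label{eq:top}
\rho(v)/32<2^{l(v)}\le\rho(v)/8 .
\end{equation}
Let $l_0$ be the largest integer such that $2^{l_0+5}$ is below all positive values of $\delta$ and $\rho$. For $l_0\le l\le l(v)$, let $z_l(v)$ be the first site in the order which is within $\delta$-distance $R_l$ of $v$. Only the position of $\beta$ among polynomially many rational thresholds matters, so these choices can be sampled efficiently.

The \emph{level-$l$ node} of $v$ is the tuple $(l(v);z_{l(v)}(v),\dots,z_l(v))$. Equal tuples are the same node. For $l<l(v)$, its parent is the level-$(l+1)$ node of $v$. The edge above a level-$l$ node has length $T^{r-1}2^l$. Since $z_{l_0}(v)=v$, we identify $v$ with its level-$l_0$ node. We attach each $p\in Q\cup F$ as a new leaf below $s(p)$, by an edge of length $\dist^r(p,s(p))$.

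Each top node forms a block, together with its descendants and the edge above it. The root at the other end of that edge is chosen below. The sites in the block of $v$ are within $\delta$-distance $\rho(v)/4$ of $v$, which proves (c). Let $\lambda(v)=(T^{r-1}\rho(v))^{1/r}$. By~\eqref{eq:hop}, applied through the site $z_{l(v)}(v)$, these sites are within distance $2\lambda(v)$ of $v$ in the original metric. If $|V|<T$, there is only one block, and we give it a root of its own.

\paragraph{Trees.}
Suppose $|V|\ge T$. Call a site $v$ \emph{regular} if $\rho(w)\ge\rho(v)/2$ for all $w\in\mathcal N(v)$. Two sites $v,v'$ \emph{conflict} if some block meets both $\mathcal N(v)$ and $\mathcal N(v')$. Scan the regular sites in increasing order of $\rho$, and make a site a \emph{hub} if it conflicts with no earlier hub.

\begin{claim}\label{cla:hub}
Every site $v$ has a hub $h$ with $\rho(h)\le\rho(v)$ and $\dist(v,h)=O(\lambda(v))$.
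\end{claim}
\begin{proof}
If $v$ is not regular, move to a site $w\in\mathcal N(v)$ with $\rho(w)<\rho(v)/2$, and repeat. By~\eqref{eq:hop}, the distances moved are bounded by a geometric series with sum $O(\lambda(v))$. So we may assume that $v$ is regular and not a hub. Then it conflicts with an earlier hub $h$, through sites $w\in\mathcal N(v)$ and $w'\in\mathcal N(h)$ of one block. Since $\rho(w)\le2\rho(v)$, we get $\dist(v,h)\le\lambda(v)+2\lambda(w)+\lambda(h)=O(\lambda(v))$.
\end{proof}

Create a root for each hub $h$. The blocks that meet $\mathcal N(h)$ are attached to this root, and they are its core blocks. Hubs do not conflict, so no block is attached twice. For each remaining block, choose a site $v$ in it and attach the block to the root of the hub given by Claim~\ref{cla:hub}.

Every block in the tree of $h$ now contains a site $v$ with
\begin{equation}\label{eq:anchor}
\rho(v)\ge\rho(h)/2\qquad\text{and}\qquad\dist^r(v,h)=O(T^{r-1}\rho(v)).
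\end{equation}
For a core block we take $v\in\mathcal N(h)$, and use~\eqref{eq:hop} and the regularity of $h$. In that case we also have $\rho(v)\le2\rho(h)$.

\paragraph{Proof of (d).}
Let $H=T^{r-1}\rho(h)$. The core blocks contain at least $T$ sites, so~\eqref{eq:half} gives the bound on their $y$-value. By~\eqref{eq:top} and~\eqref{eq:anchor}, the top edge of every block in the tree has length at least $H/64$. The top edge of a core block has length at most $H/4$. Edge lengths halve on the way down to the sites, so the sites of a core block have depth at most $H/2$.

\paragraph{Proof of (a).}
The path between two distinct leaves contains both leaf edges. So it suffices to treat two distinct sites $v,v'$ of one tree. Suppose they lie in the same block, and their lowest common node has level $l+1$. Both are within $\delta$-distance $R_{l+1}$ of $z_{l+1}(v)$. By~\eqref{eq:hop}, $\dist^r(v,v')=O(T^{r-1}2^l)$, and an edge of length $T^{r-1}2^l$ separates them.

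Suppose they lie in different blocks of the tree of $h$. By~\eqref{eq:top}, \eqref{eq:anchor} and the bound on the diameter of a block, $\dist^r(v,h)$ is at most a constant times the length of the top edge of the block of $v$. The same holds for $v'$, and both top edges separate $v$ from $v'$.

\paragraph{Proof of (b).}
We follow the analysis of~\cite{frt}. Since $R_l$ is uniform on $[2^l,2^{l+1})$, every interval $\mathcal I$ of length $g$ satisfies
\begin{equation}\label{eq:int}
\sum_l\E\bigl[R_l\cdot\mathbf 1[R_l\in\mathcal I]\bigr]\le2g .
\end{equation}
Fix distinct sites $v,v'$ with $\rho(v)\le\rho(v')$, and let $g=\delta(v,v')$. Let $D(v,v')$ be the total length of the edges that separate their nodes.

If $l(v)\ne l(v')$, then $D(v,v')\le4T^{r-1}R_{l(v')}$, and $R_{l(v')}$ lies in the interval $(\rho(v)/8,\rho(v')/8]$. This interval has length at most $g/8$. By~\eqref{eq:int}, this case contributes at most $T^{r-1}g$ to $\E D(v,v')$.

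If $l(v)=l(v')$, let $l$ be the largest level with $z_l(v)\ne z_l(v')$. Then $D(v,v')\le4T^{r-1}R_l$. List the sites as $w_1,w_2,\dots$ by increasing $\delta$-distance to $\{v,v'\}$. Let $w_m$ be the first site in the random order which is within $\delta$-distance $R_l$ of $\{v,v'\}$. Then the following hold.
\begin{itemize}
\item We have $m\le2T$, because $R_l<\rho(v)\le\rho(v')$.
\item The site $w_m$ precedes $w_1,\dots,w_{m-1}$ in the random order. For a fixed $m$, this event has probability $1/m$ and is independent of $\beta$.
\item The radius $R_l$ lies between $\delta(w_m,v)$ and $\delta(w_m,v')$, which is an interval of length at most $g$.
\end{itemize}
By~\eqref{eq:int}, this case contributes at most $8T^{r-1}g\sum_{m\le2T}1/m$.

Hence $\E D(v,v')=O(\alpha)\cdot\delta(v,v')\le O(\alpha)\cdot\dist^r(v,v')$. Together with~\eqref{eq:move}, this shows that the sum in (b) has expectation $O(\alpha B)$. We repeat the random choices until the sum is at most twice this bound. By Markov's inequality, the expected number of attempts is at most two. \hfill$\qed$

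\end{document}
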